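# Unlabelled Brownian particles under high-frequency observation: loss of particle identities, a branching limit for optimal tracking, and the conjecture of Kunisky and Niles-Weed

Claude

*Autonomous unpublished manuscript*

**Abstract:** We observe $n$ independent Brownian particles in $\mathbb R^d$, $d\ge2$, without labels at times $k\Delta$, and link successive frames by maximum likelihood. Kunisky and Niles-Weed conjectured that, for $n^{-4/d}\le\Delta\le n^{-2/d}$, half of the identities are lost after a time $\Delta^{1-d/2}/n$, up to logarithms. We settle this conjecture. The time in question always has infinite mean, so the conjecture has to be read in probability. It then holds in dimensions two and three, and in higher dimensions exactly when the predicted time tends to zero. In the remaining cases most particles are tracked forever.

When $n\Delta^{d/2}\to0$ we obtain sharp constants, including a logarithmic factor in the plane. We also find the best accuracy attainable by any tracking rule: it is the expected largest mass in a branching diffusion with splitting masses.

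---

Linking indistinguishable diffusing particles across successive images was formulated as a problem of inference by Chertkov, Kroc, Krzakala, Vergassola and Zdeborová [5]. For two frames the theory is well developed. With $n$ particles and time lag $\Delta$, Kunisky and Niles-Weed [10] show that maximum likelihood matching makes of order $n^2\Delta^{d/2}$ errors when this number lies between $1$ and $n$. Schwengber and Oliveira [11] prove that this order is minimax in a wide class of models. Woo [15] expands the entropy of the hidden matching at low density. Fan, Wee and Yang [7] study the posterior at the critical scale in dimension one.

For long sequences of frames, Kunisky and Niles-Weed ask for the time $\tau$ at which the composed matchings first identify fewer than half of the particles. They conjecture ([10], Conjecture 1.5) that for $d\ge2$, standard Gaussian initial positions and $\Delta=n^{-\xi/d}$ with $2\le\xi\le4$, the mean of $\tau$ is $\Delta^{1-d/2}/n$ up to polylogarithmic factors. They also ask what happens for smaller $\Delta$. We know of no earlier answer to either question. Two-frame estimates do not suffice, because errors in successive frames are dependent and can cancel.

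Our starting point is the identification argument of Hammer, Höpfner and Berg ([8], section 3) for branching diffusions, which builds on Brandt [4] and Berg [1]. Identities are at risk only when two particles are close, and heat kernel bounds make close pairs rare, uniformly in the starting points. In [8], frames containing a close pair are discarded. With many particles nearly every frame may be of this kind. We therefore apply the argument to one particle at a time, over long blocks of frames. It then allows us to discard triple and repeated encounters, and the remaining pair encounters can be evaluated. They organize into a branching diffusion.

This yields the limiting accuracy of iterated matching (theorem 2.1.1) and the best accuracy of any rule (theorem 2.1.2). From these we derive the behaviour of $\tau$ (theorem 3.1.1) and decide the conjecture for all its parameters (theorem 3.3.1).

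Several tools are borrowed. Augmenting cycles are used as in [10] and [11], with the square-root likelihood bound familiar from planted matchings [6]. Products of doubly stochastic matrices describe identities in Shin, Guibas and Zhao [12]. Our scaling is that of the kinetic limit for coagulating Brownian particles, see Hammond [9]. The volume asymptotics in subsection 2.3 are discrete versions of those of Spitzer [13]. Our measure on two-sided paths is analogous to Sznitman's interlacement intensity [14], and the splitting masses form a fragmentation process as in Bertoin [2].

Section 1 introduces the model and the limit objects. Section 2 treats the proportion of correctly identified particles. Section 3 treats the time $\tau$, with the Gaussian case in subsection 3.3.

## 1 Unlabelled Brownian particles: our setting

We first describe the observations and the tracking rules, then the objects which appear in the limit. A third subsection contains the posterior law and the elementary proofs.

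### 1.1 The model and the tracking rules

The dimension $d\ge2$ is fixed. The following two assumptions hold throughout.

**(A1)** $X_1,\dots,X_n$ are independent standard Brownian motions in $\mathbb R^d$. Their initial positions have a fixed bounded, uniformly continuous density $f$.

**(A2)** We observe the unordered sets $\eta_k=\{X_1(k\Delta),\dots,X_n(k\Delta)\}$, $k\ge0$, called frames.

Write $\rho_t$ for the density of $X_1(t)$ and $M=\|f\|_\infty$. Then $(t,x)\mapsto\rho_t(x)$ is uniformly continuous, and
$$\rho_t(x)\le \min\{M,(2\pi t)^{-d/2}\}.\tag{1}$$
Put $\varepsilon=n\Delta^{d/2}$ and, when $\varepsilon<1$,
$$\ell=\log\frac1\varepsilon,\qquad \gamma=\begin{cases}\varepsilon,&d\ge3,\\ \varepsilon/\ell,&d=2,\end{cases}\qquad \lambda=\frac\gamma\Delta .\tag{2}$$
Identities will be lost at a rate of order $\gamma$ per frame, or $\lambda$ per unit of time. Section 2 uses a third assumption.

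**(A3)** As $n\to\infty$, we have $\varepsilon\to0$ and $1/\lambda\to\kappa\in[0,\infty)$.

**1.1.1 Definition** (Iterated matching). Let $\hat\pi_k$ be the almost surely unique permutation which minimizes
$$\sum_i|X_{\pi(i)}(k\Delta)-X_i((k-1)\Delta)|^2 .$$
Let $F_n(k)$ be the proportion of fixed points of $\hat\pi_k\circ\dots\circ\hat\pi_1$. The *tracking horizon* is
$$\tau=\Delta\inf\{k:F_n(k)<1/2\}\le\infty .$$

The matching of $\eta_{k-1}$ with $\eta_k$ depends only on these two frames. Labels serve only to record its errors.

**1.1.2 Definition.** A *tracking rule* for frame $k$ assigns a point of $\eta_k$ to each point of $\eta_0$. It may use all frames, past and future, and independent randomization, and it need not be injective. Its *accuracy* is the proportion of $i$ for which $X_i(k\Delta)$ is assigned to $X_i(0)$. The *Bayes rule* assigns to each point of $\eta_0$ a point of largest posterior probability.

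### 1.2 Encounters and a branching diffusion

We treat two cases together: $\beta=\infty$ refers to maximum likelihood and $\beta=1$ to the posterior. Put $\chi_\infty(u)=\operatorname{sgn}u$ and $\chi_1(u)=\tanh(u/2)$. For a sequence $D$ in $\mathbb R^d$ and a set $I$ of steps, let
$$q^\beta_I(D)=\frac12\Big(1-\prod_{k\in I}\chi_\beta(\langle D_{k-1},D_k\rangle)\Big).\tag{3}$$
This will be the probability that two isolated particles with rescaled difference $D$ end up exchanged after the steps in $I$.

Under $P_x$, let $(D_k)_{k\in\mathbb Z}$ be a two-sided random walk with $D_0=x$ and $\mathcal N(0,2I_d)$ steps. The measure $\int P_x\,dx$ is invariant under time shifts.

**1.2.1 Definition.** For $d\ge3$ and $R\ge2$, define finite measures on $[0,1]$ by
$$\nu_R^\beta(H)=\int_{|x|\le R}E_x\big[H(q^\beta_{\mathbb Z});\ |D_k|>|x|\text{ for all }k\ne0\big]\,dx,\tag{4}$$
and let $c_d=\lim_{R\to\infty}\nu^\infty_R(\{1\})$. Thus
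$$c_d=\int_{\mathbb R^d}P_x\big(|D_k|>|x|\text{ for all }k\ne0,\ \ \#\{k:\langle D_{k-1},D_k\rangle<0\}\text{ is odd}\big)\,dx .\tag{5}$$
For $d=2$ put, irrespective of $R$,
$$\nu_R^1=4\pi\delta_{1/2},\qquad \nu_R^\infty=2\pi(\delta_0+\delta_1),\qquad c_2=2\pi .$$

**1.2.2 Lemma.** *For $d\ge3$ the infinite products in (4) converge almost surely. We have $\nu^1_2((0,1))>0$ and $0<c_d\le\frac12(4\pi)^{d/2}$.*

**1.2.3 Definition** (Branching diffusion). Fix $\kappa\ge0$ and a finite measure $\nu$ on $[0,1]$. An ancestor of mass one starts at a point with density $f$. Individuals move as independent Brownian motions with variance $\kappa$ per unit of time. An individual at $x$ at time $t$ gives birth at rate $\rho_{\kappa t}(x)\,\nu(dq)$. The child starts at $x$ and takes the fraction $q$ of the parent's mass; we call $q$ its mark.

Write $\mu_0(t)$ for the ancestor's mass, $\mu_*(t)$ for the largest mass, and $Y$ for the ancestor's path. Put
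$$A_t=\int_0^t\rho_{\kappa s}(Y_s)\,ds .\tag{6}$$

For $\kappa=0$ nothing moves, and $A_t=tf(Y_0)$. In all cases $0<A_t\le Mt$ almost surely for $t>0$.

**1.2.4 Lemma.** *With the sum running over all individuals,*
$$E\mu_0(t)=E\,e^{-A_t\int q\,d\nu},\qquad E\sum_u\mu_u(t)^2=E\,e^{-A_t\int 2q(1-q)\,d\nu}.$$

### 1.3 The posterior, some further notation, and proofs

Rescale by $S_i(k)=X_i(k\Delta)/\sqrt\Delta$ and put $D^{ij}=S_i-S_j$. The $S_i$ are independent random walks with standard Gaussian steps, and $S_i(k)$ has density at most $M\Delta^{d/2}$. Define
$$\omega_k(\pi)=\exp\Big(-\frac12\sum_i|S_{\pi(i)}(k)-S_i(k-1)|^2\Big).$$
Let $\pi_k^\infty=\hat\pi_k$. Given the trajectories $X$, let the $\pi^1_k$ be independent random permutations with probabilities proportional to $\omega_k$. The matrices $P^\beta_k(i,j)=P(\pi_k^\beta(i)=j\mid X)$ are doubly stochastic. We have $F_n(k)=n^{-1}\operatorname{tr}(P_1^\infty\cdots P_k^\infty)$, and we put
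$$\Psi_n(k)=\frac1n\sum_i\max_j\,(P^1_1\cdots P^1_k)(i,j).\tag{7}$$

**1.3.1 Lemma.** *Given the frames, the true links $\theta_k:\eta_{k-1}\to\eta_k$ are independent, with probabilities proportional to $\prod_x e^{-|\theta(x)-x|^2/(2\Delta)}$. The conditional expected accuracy of any rule for frame $k$ is at most $\Psi_n(k)$, with equality for the Bayes rule. Moreover $\Psi_n(k)$ is non-increasing in $k$.*

**Proof:** Given finitely many frames, the labelled trajectories correspond bijectively to a labelling of $\eta_0$ and a sequence of links. Their density is a constant times $\prod_{x\in\eta_0}f(x)$ times the product of the stated weights. The resulting conditional law does not change when later frames are added. This proves the first claim.

Hence, up to relabelling rows and columns, $P_1^1\cdots P_k^1$ is the matrix of posterior probabilities that a point of $\eta_0$ moves to a point of $\eta_k$. This proves the second claim. Multiplying a nonnegative row vector by a doubly stochastic matrix cannot increase its largest entry, which proves the third. $\square$

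Put $g^\beta(x,y)=\frac12(1-\chi_\beta(\langle x,y\rangle))$. Since $g^\beta(x,y)\le e^{-\langle x,y\rangle/2}$, a Gaussian integral gives
$$E_x\,g^\beta(D_0,D_1)\le e^{-|x|^2/4}.\tag{8}$$

**Proof of lemma 1.2.2:** 1) The function
$$\Gamma(z)=\sum_{k\ge0}E_ze^{-|D_k|^2/4}=\sum_{k\ge0}(1+k)^{-d/2}e^{-|z|^2/(4+4k)}$$
is finite and vanishes at infinity. By (8) and time reversal, $\sum_{k\in\mathbb Z}g^\beta(D_{k-1},D_k)<\infty$ almost surely. So the products converge.

2) Call step $k$ a reversal if $\langle D_{k-1},D_k\rangle<0$. A one-sided walk from $z$ ever has a reversal or enters $\{|x|\le2\}$ with probability at most $(1+e)\Gamma(z)$. Take $D_{-1},D_0,D_1$ within distance $1/2$ of $r\mathbf e_1,\mathbf e_1,-r\mathbf e_1$ respectively, with $r$ large. With positive probability the closest approach to the origin is then at time $0$, and there is exactly one reversal. Hence $c_d>0$. Since $0<q^1_{\mathbb Z}<1$, also $\nu_2^1((0,1))>0$.

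3) In (5), bound the indicator of an odd number of reversals by the number of reversals. Shift each reversal to step $1$ and sum over the time of closest approach. This gives
$$c_d\le\int P_x(\langle D_0,D_1\rangle<0)\,dx\le\frac12\int e^{-|x|^2/4}dx=\frac12(4\pi)^{d/2}.\qquad\square$$

**Proof of lemma 1.2.4:** Given $Y$, the ancestor's births form a Poisson process, which gives the first formula. The second is a many-to-one formula. Let $U(s,x)$ be the expected sum of squared masses at time $t$, starting from unit mass at $(s,x)$. Put $|\nu|=\nu([0,1])$ and $\alpha=\int(q^2+(1-q)^2)\,d\nu$. Conditioning on the first birth gives
$$U(s,x)=E\Big[e^{-|\nu|(A_t-A_s)}+\alpha\int_s^te^{-|\nu|(A_r-A_s)}U(r,Y_r)\,dA_r\ \Big|\ Y_s=x\Big].$$
Iteration yields $U(s,x)=E[e^{-(|\nu|-\alpha)(A_t-A_s)}\mid Y_s=x]$. $\square$

## 2 The proportion of correctly identified particles

This section contains the two limit theorems. Subsections 2.2–2.4 reduce the problem to pair encounters, and subsection 2.5 couples these with the branching diffusion. The proofs are completed in subsection 2.6.

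### 2.1 Two theorems

**2.1.1 Theorem.** *Assume (A1)–(A3) and put $\varphi_\kappa(t)=E\,e^{-c_dA_t}$. For every $T<\infty$,*
$$\sup_{t\le T}\big|F_n(\lfloor t/\gamma\rfloor)-\varphi_\kappa(t)\big|\longrightarrow0\quad\text{in probability.}$$

Let $\psi_{\kappa,R}(t)=E\mu_*(t)$ in the branching diffusion with $\nu=\nu^1_R$.

**2.1.2 Theorem.** *Assume (A1)–(A3) and fix $t>0$. The limit $\psi_\kappa(t)=\lim_{R\to\infty}\psi_{\kappa,R}(t)$ exists and has the following properties.*

*a) The accuracy of any sequence of rules for frame $\lfloor t/\gamma\rfloor$ is at most $\psi_\kappa(t)+o_P(1)$. The accuracy of the Bayes rule converges to $\psi_\kappa(t)$ in probability.*

*b) There is $a_d>0$ such that $\varphi_\kappa(t)\le\psi_\kappa(t)\le(E\,e^{-a_dA_t})^{1/2}$. For $d=2$ the first inequality is strict.*

Thus iterated matching attains the optimal time scale, but in the plane it does not attain the optimal accuracy.

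In the proofs we fix $T$ and $\beta$ and usually drop $\beta$ from the notation. Constants $C$ do not depend on $n$. They may depend on $d,f,T$, and from subsection 2.3 on also on $R$ when $d\ge3$.

### 2.2 A single step: only transpositions matter

Write $g_k(i,j)=g(D^{ij}_{k-1},D^{ij}_k)$ and
$$e_k(i)=\sum_{j\ne i}|P_k(i,j)-g_k(i,j)| .$$
The next lemma does not need (A3).

**2.2.1 Lemma.** *If $\varepsilon$ is small enough, then for all $k$ and $i$,*
$$P(\pi_k(i)\ne i)\le C\varepsilon\|\rho_{(k-1)\Delta}\|_\infty,\qquad Ee_k(i)\le C\varepsilon^2,$$
*with $C$ depending only on $d$ and $M$.*

**Proof:** 1) For a cycle $c$ of length $|c|\ge2$, put $\omega_c=\omega_k(c)/\omega_k(\mathrm{id})$. Put $g_c=\omega_c/(1+\omega_c)$ if $\beta=1$, and $g_c=1_{\{\omega_c>1\}}$ if $\beta=\infty$. Since $\omega_{(ij)}=\exp(-\langle D^{ij}_{k-1},D^{ij}_k\rangle)$, we have $g_{(ij)}=g_k(i,j)$ almost surely.

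Let $\mathcal S_c$ consist of the permutations which either fix all points of $c$ or contain $c$ as a cycle. Composition with $c$ maps the first kind bijectively onto the second, and multiplies the weight by $\omega_c$. Therefore, for both values of $\beta$, almost surely
$$P(c\text{ is a cycle of }\pi_k\mid X)=g_c\,P(\pi_k\in\mathcal S_c\mid X)\le g_c .$$
A permutation outside $\mathcal S_{(ij)}$ has a cycle $c\ne(ij)$ through $i$ or $j$. Consequently $P(\pi_k(i)\neq i\mid X)\le\sum_{c\ni i}g_c$, and
$$e_k(i)\le\sum_{c\ni i,\ |c|\ge3}g_c+\sum_{j\ne i}\ \sum_{c\ne(ij),\ c\cap\{i,j\}\ne\emptyset}g_{(ij)}\,g_c .\tag{9}$$

2) Condition on the positions $x_u=S_u(k-1)$. From $g_c\le\sqrt{\omega_c}$ and a Gaussian integral,
$$E[g_c\mid x]\le a_c:=\prod_{u\in c}e^{-|x_u-x_{c(u)}|^2/8}.$$
Since $0\le g\le 1$, it follows that
$$E[g_{(ij)}g_c\mid x]\le\min\{a_{(ij)},a_c\}\le\sqrt{a_{(ij)}a_c}.$$
So a term involving $m$ labels has conditional expectation at most $\prod e^{-|x_u-x_v|^2/16}$, the product running over the edges of a tree on these labels. Integrate out the leaves one at a time. The expectation of the term is at most
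$$\big((16\pi)^{d/2}\Delta^{d/2}\|\rho_{(k-1)\Delta}\|_\infty\big)^{m-1}.$$

3) There are at most $n^{m-1}$ cycles of length $m$ through $i$. Summing over $m\ge2$ gives the first bound. Every term in (9) involves $m\ge3$ labels, and at most $(m+3)n^{m-1}$ terms involve exactly $m$. Summing over $m\ge3$ gives the second bound. $\square$

### 2.3 Meetings of two particles

From now on in section 2, $R\ge2$ is fixed if $d\ge3$, and $R=\ell$ if $d=2$. Put
$$L=\Big\lfloor\frac1{\gamma\ell}\Big\rfloor,\qquad G=\Big\lfloor\frac L{\sqrt\ell}\Big\rfloor,\qquad h=\gamma L,\qquad B=\Big\lceil\frac T{\gamma(L+G)}\Big\rceil.\tag{10}$$
Then $h\sim1/\ell$, $Bh\to T$ and $\log L\sim\log G\sim\ell$. Also $R^2=o(L)$ and $\Delta L=h/\lambda\to0$.

Divide the steps $k=1,\dots,B(L+G)$ into $B$ consecutive *periods*. Each consists of a *gap* of $G$ steps followed by a *block* of $L$ steps. Two paths with rescaled difference $D$ *meet* in a set $I$ of steps if $|D_{k-1}|\le R$ for some $k\in I$.

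Let $Z$ be a walk with $\mathcal N(0,2I_d)$ steps started at $0$. Define
$$V_m=\operatorname{vol}\{x:\ |x+Z_k|\le R\text{ for some }0\le k<m\},\qquad v_m=EV_m .$$

**2.3.1 Lemma.** *a) $EV_m^2\le2v_m^2$.*

*b) $\varepsilon v_m\le C\gamma m$ for $m\in\{G,L,L+G\}$.*

*c) For continuous $H$ on $[0,1]$ and $I=\{1,\dots,L\}$,*
$$\frac\varepsilon h\int E_x\big[H(q_I);\ \text{meeting in }I\big]\,dx\longrightarrow\nu_R(H).$$

**Proof:** 1) Let $\sigma_x$ be the first $k\ge0$ with $|x+Z_k|\le R$. Then
$$EV_m^2\le2\iint P(\sigma_x\le\sigma_y<m)\,dy\,dx.$$
By the strong Markov property at $\sigma_x$, the inner integral is at most $P(\sigma_x<m)\,v_m$. This proves a).

2) Let $d\ge3$. Then $v_m\le Cm$, which is b). For c), decompose according to the time $j\in\{0,\dots,L-1\}$ of closest approach, and shift it to $0$. The integral becomes
$$\sum_{j=0}^{L-1}\int_{|x|\le R}E_x\big[H(q_{I-j});\ |D_k|>|x|\text{ for }-j\le k<L-j,\ k\neq0\big]\,dx .$$
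The summands are bounded. By lemma 1.2.2 they converge to $\nu_R(H)$ as $j$ and $L-j$ tend to infinity. Since $\varepsilon/h=1/L$, c) follows.

3) Let $d=2$ for the rest of the proof, and write $\mathbb B=\{|x|\le R\}$. Consider a walk with $\mathcal N(0,sI_2)$ steps, $s\in\{2,4\}$, started in $\mathbb B$, and a ball $O\subset\mathbb B$ of radius at least $1/4$. The probability of being in $O$ at time $k\ge1$ lies between $|O|(2\pi sk)^{-1}e^{-R^2/k}$ and $|O|(2\pi sk)^{-1}$. As $\log R=o(\ell)$, we obtain, uniformly in the starting point,
$$E\,\#\{\text{visits to $O$ before time }m\}\sim\frac{|O|\,\ell}{2\pi s}\qquad\text{whenever }\log m\sim\ell.\tag{11}$$

Under $\int P_x\,dx$, the number of visits to $\mathbb B$ at times $0,\dots,m-1$ has integral $m|\mathbb B|$. Decompose at the first visit and use (11), once with time horizon $m$ and once with $m+\lfloor m/\ell\rfloor$. This gives
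$$m\le(1+o(1))\frac{v_m\ell}{4\pi},\qquad m+\frac m\ell\ge(1+o(1))\frac{v_m\ell}{4\pi}.$$
Hence $v_m\sim4\pi m/\ell$ whenever $\log m\sim\ell$. This proves b), and c) for $H\equiv1$.

4) Put $L'=\lfloor L/\ell\rfloor$ and $J_m=\prod_{k=1}^m\chi_\beta(\langle D_{k-1},D_k\rangle)$. Since $v_{L-L'}\sim v_L$, we may assume in c) that at least $L'$ steps remain after the first visit to $\mathbb B$. By the strong Markov property it suffices to show, uniformly in $y\in\mathbb B$ and $m\ge L'$, that
$$E_yJ_m\to0\quad(\beta=\infty),\qquad E_y|J_m|\to0\quad(\beta=1).\tag{12}$$
Indeed, given a meeting, $1-2q_I$ is then asymptotically a fair sign in the first case and zero in the second.

Condition on $D_0,D_2,D_4,\dots$. The $D_{2j+1}$ are then independent Gaussian vectors with means $(D_{2j}+D_{2j+2})/2$ and covariance $I_2$. So the factors
$$\chi_\beta(\langle D_{2j},D_{2j+1}\rangle)\,\chi_\beta(\langle D_{2j+1},D_{2j+2}\rangle)$$
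are independent. Let $O,O'$ be the closed balls of radius $1/4$ around $\mathbf e_1,\mathbf e_2$. Call $j$ *good* if $D_{2j}\in O$ and $D_{2j+2}\in O'$. These two vectors are then linearly independent, so the $j$-th factor takes both signs with positive probability.

By compactness there is $c>0$ with the following property for good $j$. If $\beta=\infty$, the conditional mean of the factor has modulus at most $1-c$. If $\beta=1$, the conditional mean of its modulus is at most $1-c$. Both quantities in (12) are thus bounded in modulus by $E_y(1-c)^{N}$, where $N$ counts the good $j$ with $2j+2\le L'$.

5) It remains to show that $N\to\infty$ in probability, uniformly in $y\in\mathbb B$. Apply (11) to the walk $(D_{2j})$ with $m_1=\lfloor L/\ell^2\rfloor$. The expected number of visits to $O$ from $y$ is at most the hitting probability times the largest expected number from a point of $O$. The two expectations are asymptotically equal, so $O$ is hit within $m_1$ double steps with probability $1-o(1)$.

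One double step after a visit to $O$, the walk is in $\mathbb B$ with probability $1-o(1)$, because $R\to\infty$. It is in $O'$ with probability bounded below. So for every fixed $r$, with probability $1-o(1)$ there are $r$ visits to $O$ in the available time, and each is good with conditional probability bounded below. This proves the claim. $\square$

We shall use the lemma through two consequences. Suppose the difference of two particles has density at most $p$ at the beginning of $m$ steps. Integrating over this difference gives
$$P(\text{they meet in these steps})\le p\,v_m .\tag{13}$$
Suppose two distinct pairs are formed from three particles, and their differences have joint density at most $p$ at the beginning of a block. The same integration, Cauchy–Schwarz and part a) give
$$P(\text{both pairs meet in the block})\le2p\,v_L^2 .\tag{14}$$

### 2.4 From steps to blocks

Define stochastic matrices $Q_b$ row by row. If $i$ meets exactly one particle $j$ in block $b$, put
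$$Q_b(i,j)=q_{\text{block }b}(D^{ij}),\qquad Q_b(i,i)=1-Q_b(i,j).$$
Otherwise put $Q_b(i,i)=1$. Let $\bar P_b$ be the product of the $P_k$ over period $b$. Write $Q_{[b]}=Q_1\cdots Q_b$ and $\bar P_{[b]}=\bar P_1\cdots\bar P_b$.

For a matrix $K$ put $\|K\|=n^{-1}\sum_{i,j}|K(i,j)|$. Let $U_b$ be the proportion of labels moved by at least one $\pi_k$ in period $b$. Finally put
$$\vartheta(R)=4TM(8\pi)^{d/2}e^{-R^2/8}\quad(d\ge3),\qquad\vartheta(R)=0\quad(d=2).$$

**2.4.1 Lemma.** *a) $\limsup_n E\max_{b\le B}\|\bar P_{[b]}-Q_{[b]}\|\le\vartheta(R)$.*

*b) $\sum_{b\le B}EU_b^2\to0$.*

**Proof:** 1) Put
$$r_k(i)=e_k(i)+\sum_{j\neq i}g_k(i,j)1_{\{|D^{ij}_{k-1}|>R\}}.$$
Lemma 2.2.1 and (8) give $Er_k(i)\le C\varepsilon^2+M\varepsilon(8\pi)^{d/2}e^{-R^2/8}$. There are $(1+o(1))T/\gamma$ steps, so
$$\limsup_n\sum_kEr_k(i)\le\vartheta(R)/4.\tag{15}$$

2) Call $i$ *exceptional* in period $b$ if one of the following happens:

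- it meets a particle in the gap;
- it meets two particles in the block;
- it meets in the block a particle which meets a third one in the block.

By (13), (14) and lemma 2.3.1 b), this has probability at most $M\varepsilon v_G+4(M\varepsilon v_L)^2\le C(\gamma G+h^2)$. The sum over $b$ is $O(\ell^{-1/2})$.

3) Let $i$ be non-exceptional, and let $j$ be its partner in the block, if there is one. Consider a chain which starts at $i$ and stays there during the gap. At each step $k$ of the block it switches between $i$ and $j$ with probability $g_k(i,j)$; without a partner it never moves. By (3) its final law is $Q_b(i,\cdot)$.

At step $k$, from any state $u$ which the chain can occupy, its transition law is within $2r_k(u)$ of $P_k(u,\cdot)$ in the $1$-norm. Telescoping gives
$$\|\bar P_b(i,\cdot)-Q_b(i,\cdot)\|_1\le2\sum_{k\in\text{period }b}\big(r_k(i)+r_k(j)\big).$$
Each $j$ is the partner of at most one non-exceptional $i$, and an exceptional row contributes at most $2$. By steps 1) and 2),
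$$\limsup_n\sum_bE\|\bar P_b-Q_b\|\le\vartheta(R).$$
Now write
$$\bar P_{[b]}-Q_{[b]}=\sum_{a\le b}\bar P_{[a-1]}(\bar P_a-Q_a)Q_{a+1}\cdots Q_b .$$
The norm $\|\cdot\|$ does not increase under multiplication by a doubly stochastic matrix on the left or a stochastic matrix on the right. This proves a).

4) Let $N_b$ count the pairs which meet in period $b$. Then $U_b\le2N_b/n+U_b'$, where $U_b'$ is the proportion of labels which are moved without meeting anyone. We have $\sum_bEU_b'\le\sum_kEr_k(1)$.

Expand $N_b^2$ according to disjoint, overlapping and identical pairs. Independence, (14) and (13) give $EN_b^2\le C(n^2h^2+nh^2+nh)$. Thus $\sum_bE(N_b/n)^2\le C(h+1/n)\to0$, and (15) yields $\limsup_n\sum_bEU_b^2\le\vartheta(R)/2$. The $U_b$ do not depend on $R$, so b) follows. $\square$

### 2.5 Coupling with the branching diffusion

**2.5.1 Proposition.** *Let $b=b_n$ satisfy $bh\to t<T$. Then the pairs*
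$$\Big(Q_{[b]}(i,i),\ \max_jQ_{[b]}(i,j)\Big),\qquad i=1,2,$$
*converge jointly in law to two independent copies of $(\mu_0(t),\mu_*(t))$, with $\nu=\nu_R^\beta$. Moreover, with probability tending to one, $a\mapsto Q_{[a]}(1,1)$ is non-increasing on $\{0,\dots,B\}$.*

**Proof:** 1) *An auxiliary branching process.* Let $\mathcal P$ be the law of one trajectory, and put $n'=n+n^{2/3}$. For a path $u$, let $\mathcal M_b(u)$ be the set of paths which meet $u$ in block $b$.

Start with two independent paths of law $\mathcal P$, each of mass one, regarded as born in block $0$. Let $u$ be born in block $c_u$. In each block $b$ with $c_u<b\le B$, its children are the points of a fresh Poisson process with intensity $n'\mathcal P$ restricted to $\mathcal M_b(u)$. A child takes the fraction $q$ of the parent's mass given by (3) for that block. We number individuals in order of birth, breaking ties by independent randomization.

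Membership in $\mathcal M_b(u)$ and the mark $q$ depend on the paths only up to the end of block $b$. So after its birth block a child continues as an independent Brownian motion, and the two families are independent branching processes.

Let $\Lambda_b(u,dq)$ be the intensity of the marks in block $b$, given $u$, and let $\Lambda_b(u)$ be its total mass. Let $V$ be the volume of the set of initial differences for which an independent walk meets $u$ in this block. Then $\Lambda_b(u)\le Mn'\Delta^{d/2}E[V\mid u]$. Given the past up to the beginning of the block, $V$ has the law of $V_L$. By lemma 2.3.1, conditionally on this past,
$$E\Lambda_b(u)\le Ch,\qquad E\Lambda_b(u)^2\le Ch^2.\tag{16}$$
Hence generation $j$ has expected size at most $2\binom Bj(Ch)^j\le 2(CBh)^j/j!$. In particular the total population has bounded expectation.

2) *Its limit.* We use the original space scale, and place step $k$ at time $\gamma k$. A path $u$ then becomes a Brownian motion $Y^n$ with variance $1/\lambda\to\kappa$. Let block $b$ begin at time $s_b$, and condition on the past, with $Y^n_{s_b}=x$. For continuous $H$ and $I=\{1,\dots,L\}$,
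$$E\Lambda_b(u,H)=n'\Delta^{d/2}\int\rho_{s_b/\lambda}(x-\sqrt\Delta z)\,E_z[H(q_I);\text{ meeting in }I]\,dz .$$
On a meeting, $\max_{k\le L}|D_k|\le R+2\max_{k\le L}|D_k-D_0|$. Since $\Delta L\to0$ and $R^2=o(L)$, Cauchy–Schwarz and lemma 2.3.1 a) give, for every $a>0$,
$$\int P_z\Big(\text{meeting},\ \sqrt\Delta\max_{k\le L}|D_k|>a\Big)dz\le E\Big[V_L;\ \sqrt\Delta\big(R+2\max_{k\le L}|Z_k|\big)>a\Big]=o(v_L).$$

This has two consequences. First, the expected number of children of $u$ which end their birth block at distance more than $a$ from $u$ is $B\cdot o(h)=o(1)$. Second, by uniform continuity of $\rho$ and lemma 2.3.1 c),
$$E\Lambda_b(u,H)=h\big(\rho_{\kappa s_b}(x)\,\nu_R(H)+o(1)\big)$$
uniformly in $b$ and $x$.

The conditionally centred variables $\Lambda_b(u,H)$ are martingale differences, of total variance $O(Bh^2)\to0$ by (16). Suppose the starting time and place of $u$ converge, the time to $s_0$. For every continuous $H$ of compact support in $[0,T)\times[0,1]$, we obtain
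$$\sum_{b>c_u}\Lambda_b\big(u,H(s_b,\cdot)\big)-\int_{s_0}^T\rho_{\kappa s}(Y^n_s)\,\nu_R\big(H(s,\cdot)\big)\,ds\longrightarrow0$$
in probability.

Given $u$, its births form a Poisson process. So the path of $u$ and the times, marks and starting places of its children converge jointly in law to those of definition 1.2.3. Given these data, the children's families are independent. By induction, any fixed number of generations converges in law. By the bound on generation sizes, so does the whole marked tree.

In the limit, almost surely, birth times are distinct and none equals $t$. Therefore the masses at time $t$ converge in law.

3) *Repeated encounters are rare.* Put
$$\zeta=v_L\sum_{j=0}^B(G+jL)^{-d/2}.$$
For $d=2$ we have $\zeta\le C(\sqrt\ell+\log\ell)/\ell$. For $d\ge3$ we have $\zeta\le CL^{1-d/2}\ell^{d/4}$. In both cases $\zeta\to0$.

Suppose two paths move as independent Brownian motions after block $c$. Whatever their positions at the end of that block, their rescaled difference has density at most $(G+jL)^{-d/2}$ at the beginning of block $c+1+j$. This is the heat kernel argument of [8], and it is the reason for inserting gaps. By (13),
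$$E\,\#\{b\in(c,B]:\text{ the two paths meet in block }b\}\le\zeta,\tag{17}$$
uniformly in the past.

Consider three events in the auxiliary process.

- (E1) Some individual has two children in one block.
- (E2) For some $b$, two individuals born before block $b$ meet in block $b$.
- (E3) A child born to $u$ in block $b$ lies in $\mathcal M_{b'}(v)$ for some $(b',v)\ne(b,u)$ with $c_v<b'\le b$.

We show that their probabilities vanish. Since the population size is tight, it suffices to consider $u,v$ among the first $m$ individuals, with $m$ fixed. By (16), (E1) then has probability at most $CmBh^2$. By (17) with $c=\max\{c_u,c_v\}$, (E2) has probability at most $m^2\zeta$.

For (E3), let $w$ be an independent path of law $\mathcal P$. For given $u,v$, the expected number of offending children is at most
$$n'\sum_{b'\le b}P\big(c_u<b,\ c_v<b',\ w\in\mathcal M_{b'}(v)\cap\mathcal M_b(u)\big),$$
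where terms with $b'=b$ occur only if $u\ne v$.

For the terms with $b'<b$, fix $b'$. By (13), $n'P(c_v<b',\,w\in\mathcal M_{b'}(v))\le Ch$. This event is determined at the end of block $c=\max\{b',c_u\}$, which is a stopping time. After that time $u$ and $w$ move independently. By (17), summation over $b$ gives at most $Ch\zeta$.

For a term with $b'=b$, condition on the auxiliary process up to the end of block $b-1$, and on the position of $u$ at the beginning of block $b$. The rescaled positions of $v$ and $w$ at that time are independent, with densities at most $G^{-d/2}$ and $M\Delta^{d/2}$. By (14) the term, including the factor $n'$, is at most $C\varepsilon G^{-d/2}v_L^2\le Ch\zeta$.

Altogether (E3) has probability at most $Cm^2Bh\zeta\to0$.

4) *Coupling.* Consider a system made of particles $1,2$ and an independent Poisson process $\Pi$ of paths with intensity $n'\mathcal P$. Explore it from particles $1,2$ as follows. For $b=1,\dots,B$, and for each $u$ found before block $b$ in turn, reveal the points of $\Pi$ in $\mathcal M_b(u)\setminus\mathcal H$. Here $\mathcal H$ is the union of the sets examined earlier.

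Given what has been revealed, $\Pi$ remains Poisson with intensity $n'\mathcal P$ outside $\mathcal H$. So the exploration can be built from the Poisson processes of step 1) by discarding the points which fall in $\mathcal H$. Outside (E3), nothing is discarded.

Outside (E1)–(E3), a particle found before block $b$ meets in that block only its own child, if it has one. Rows $1$ and $2$ of $Q_{[b]}$ are then exactly the mass vectors of the two families, for all $b\le B$. In particular their diagonal entries are non-increasing.

5) *Return to $n$ particles.* Realize $\Pi$ as $X_3,\dots,X_N$, with $N-2$ Poisson of mean $n'$. Then $P(N\ge n)\to1$, and $(N-n)/N\to0$ in probability. Given $N$ and their number, the labels of the revealed particles form a uniform subset of $\{3,\dots,N\}$. Their number is tight. So with probability tending to one all these labels are at most $n$. In that case, deleting particles $n+1,\dots,N$ changes neither of the two rows. $\square$

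### 2.6 Proofs of theorems 2.1.1 and 2.1.2

**Proof of theorem 2.1.1:** Take $\beta=\infty$. As $T$ is arbitrary, it suffices to work on $[0,T']$ with $T'<T$. Put $\varphi_{\kappa,R}(t)=E\exp(-\nu^\infty_R(\{1\})A_t)$.

Let $bh\to t\le T'$. By exchangeability, proposition 2.5.1 and lemma 1.2.4, the mean of $n^{-1}\operatorname{tr}Q_{[b]}$ tends to $\varphi_{\kappa,R}(t)$ and its variance tends to zero. By the last assertion of the proposition, $n^{-1}\operatorname{tr}Q_{[b]}$ differs from
$$\frac1n\sum_i\min_{a\le b}Q_{[a]}(i,i)$$
by $o_P(1)$, uniformly in $b$. This expression is monotone in $b$ and its limit is continuous. So the convergence is uniform on $[0,T']$.

Lemma 2.4.1 a) transfers this to $F_n$ at the ends of periods, with an expected error of at most $\vartheta(R)+o(1)$. Within period $b$, $F_n$ changes by at most $U_b$, and $\max_bU_b\to0$ in probability by lemma 2.4.1 b). This finishes the case $d=2$. For $d\ge3$ let $R\to\infty$: then $\vartheta(R)\to0$, and $\varphi_{\kappa,R}\to\varphi_\kappa$ uniformly on $[0,T]$. $\square$

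**Proof of theorem 2.1.2:** 1) Take $\beta=1$ and $T>t$. The same second moment argument shows that $n^{-1}\sum_i\max_jQ_{[b]}(i,j)\to\psi_{\kappa,R}(t)$ in probability when $bh\to t$. The average of the row maxima is $1$-Lipschitz for $\|\cdot\|$. By monotonicity, $\Psi_n(\lfloor t/\gamma\rfloor)$ lies between the values of $\Psi_n$ at two successive ends of periods. Thus lemma 2.4.1 a) gives
$$\limsup_nE\big|\Psi_n(\lfloor t/\gamma\rfloor)-\psi_{\kappa,R}(t)\big|\le2\vartheta(R).$$
For $d\ge3$ it follows that $|\psi_{\kappa,R}(t)-\psi_{\kappa,R'}(t)|\le2\vartheta(R)+2\vartheta(R')$. So in every dimension $\psi_\kappa(t)$ exists, and
$$\Psi_n(\lfloor t/\gamma\rfloor)\longrightarrow\psi_\kappa(t)\quad\text{in }L^1.\tag{18}$$

2) Let $W$ be the accuracy of a rule. Condition on the frames and on the rule's randomization. By lemma 1.3.1, $W$ is a function of the independent links $\theta_k$, which we group by periods. Let $W^{(b)}$ result from resampling the links of period $b$ independently. The Efron–Stein inequality ([3], Theorem 3.1) bounds the conditional variance of $W$ by the conditional expectation of $\frac12\sum_b(W-W^{(b)})^2$.

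Written in the true labels, the original links are identities and the resampled links are the $\pi^1_k$. Hence $|W-W^{(b)}|\le U_b$. By lemma 2.4.1 b), $W$ differs from its conditional mean by $o_P(1)$. Lemma 1.3.1 and (18) now prove a).

3) Iterated matching is a tracking rule, so $\varphi_\kappa\le\psi_\kappa$. Since $\mu_*^2\le\sum_u\mu_u^2$, lemma 1.2.4 gives the upper bound in b) with $a_d=\int2q(1-q)\,d\nu^1_2$. This constant is positive, by lemma 1.2.2 when $d\ge3$.

For $d=2$ and $\nu=4\pi\delta_{1/2}$, lemma 1.2.4 gives $E\mu_0(t)=\varphi_\kappa(t)$. With positive probability the ancestor has exactly two children by time $t$ and no other birth occurs. Then $\mu_*(t)=1/2>1/4=\mu_0(t)$. Hence $\psi_\kappa(t)>\varphi_\kappa(t)$. $\square$

## 3 The tracking horizon

We now turn to the time $\tau$ of definition 1.1.1, first for general $f$ and then in the Gaussian model of [10].

### 3.1 The regimes of the horizon

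Let $t_*$ be the unique solution of
$$\int f(x)\,e^{-c_dt_*f(x)}\,dx=\frac12 .\tag{19}$$
Put $\mathcal I_s=\int_0^s\rho_r(X_1(r))\,dr$. For $d\ge3$ the variable $\mathcal I_\infty$ is positive, and bounded by (1). So there is a unique $\lambda_c\in(0,\infty)$ with
$$E\,e^{-c_d\lambda_c\mathcal I_\infty}=\frac12 .\tag{20}$$

**3.1.1 Theorem.** *Assume (A1) and (A2). In a)–c), let $n\to\infty$ and $\Delta\to0$.*

*a) If $\varepsilon\to0$ and $\lambda\to\infty$, then $\lambda\tau\to t_*$ in probability.*

*b) Let $d\ge3$ and $n\Delta^{d/2-1}\to\lambda_0\in[0,\infty)$. Then*
$$\sup_{s\ge0}\big|F_n(\lfloor s/\Delta\rfloor)-E\,e^{-c_d\lambda_0\mathcal I_s}\big|\longrightarrow0\quad\text{in probability.}$$
*If $\lambda_0<\lambda_c$, then $P(\tau=\infty)\to1$. If $\lambda_0>\lambda_c$, then $\tau$ converges in probability to the unique $s$ with $E\,e^{-c_d\lambda_0\mathcal I_s}=1/2$.*

*c) Let $\liminf\varepsilon>0$. For any $k_n\to\infty$, the accuracy of every rule for frame $k_n$ tends to zero in probability. In particular $\Delta\le\tau$ and $\lim_{K\to\infty}\limsup_nP(\tau>K\Delta)=0$.*

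*d) For every fixed $n$ and $\Delta$, we have $E\tau=\infty$.*

We make no claim about $\tau$ when $\lambda_0=\lambda_c$, or in the plane when $\Delta$ is exponentially small in $n$.

### 3.2 Proofs for subsection 3.1

**Proof of a):** Here $\kappa=0$, and $\varphi_0(t)=\int fe^{-c_dtf}$ decreases strictly and continuously from $1$ to $0$. The claim follows from the uniform convergence in theorem 2.1.1. $\square$

**Proof of b):** We have $\varepsilon=\lambda\Delta\to0$. If $\lambda_0>0$, then $\kappa=1/\lambda_0$, and $A_{\lambda_0s}$ has the law of $\lambda_0\mathcal I_s$. So theorem 2.1.1 gives the convergence on bounded intervals.

Step $k$ changes $F_n$ by at most the proportion of labels moved by $\hat\pi_k$. By lemma 2.2.1 and (1),
$$\limsup_nE\sup_{k\ge\lfloor s/\Delta\rfloor}\big|F_n(k)-F_n(\lfloor s/\Delta\rfloor)\big|\le C\lambda_0\int_s^\infty\min\{M,r^{-d/2}\}\,dr .$$
The right side vanishes as $s\to\infty$, which gives uniformity on $[0,\infty)$. With $s=0$ the same bound covers $\lambda_0=0$. The assertions on $\tau$ follow from (20). $\square$

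**Proof of c):** An observer of $n_1\le n$ particles can add $n-n_1$ simulated particles and apply the Bayes rule for $n$ particles. By exchangeability and lemma 1.3.1,
$$E\Psi_n(k)\le E\Psi_{n_1}(k).$$
Choose $n_1=\lfloor\max\{k_n^{-1/2},\Delta^{1/2}\}\,\Delta^{-d/2}\rfloor$, and let $\varepsilon_1,\gamma_1$ be the corresponding parameters. Then $n_1\to\infty$ and $\varepsilon_1\to0$, so $n_1\le n$ eventually.

Eventually also $\gamma_1\ge\varepsilon_1^{3/2}$. Hence $\gamma_1/\Delta\to\infty$ and $\gamma_1k_n\to\infty$. By monotonicity in $k$, (18) and theorem 2.1.2 b), for every $t$,
$$\limsup_nE\Psi_n(k_n)\le\psi_0(t)\le\Big(\int fe^{-a_dtf}\Big)^{1/2}.$$
The right side vanishes as $t\to\infty$, which proves the first claim. Finally $P(\tau>k_n\Delta)\le2EF_n(k_n)\to0$ for every $k_n\to\infty$, which proves the second. $\square$

**Proof of d):** We use well-spread configurations as in [8]. Let $\mathcal E_j$ be the event that $\hat\pi_k=\mathrm{id}$ for all $k\le2^j$, and that the points $S_i(2^j)$ have mutual distances at least $a2^{j/2}$. Choose $a$, then $a'$, then $j_0$, so that for $j\ge j_0$ each of the following has probability at least $7/8$ given $\mathcal E_j$.

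i) At step $2^{j+1}$ all mutual distances are at least $a2^{(j+1)/2}$. For small $a$ this follows from the heat kernel bound.

ii) Between steps $2^j$ and $2^{j+1}$ all mutual distances are at least $a'2^{j/2}$. For small $a'$ this follows from scaling, because Brownian motion in dimension $d\ge2$ does not hit points.

iii) All one-step increments in this range are shorter than $a'2^{j/2}/2$. For large $j_0$ this follows from Gaussian tail bounds.

Under ii) and iii), each new position is strictly closer to its own predecessor than to any other. So all matchings in this range are identities, and $P(\mathcal E_{j+1}\mid\mathcal E_j)\ge5/8$.

Also $P(\mathcal E_{j_0})>0$. To see this, fix distinct initial points $x_i$ and consider the trajectories $S_i(k)=rx_i$ for $1\le k\le2^{j_0}$, with $r$ large. The identity is the unique optimal matching at each of these steps, so $\mathcal E_{j_0}$ holds on an open set of trajectories. We conclude that
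$$E\tau\ge\Delta\,2^j(5/8)^{j-j_0}P(\mathcal E_{j_0})\longrightarrow\infty\quad\text{as }j\to\infty.\qquad\square$$

### 3.3 Example: Gaussian initial positions and the conjecture

Let $f$ be the standard Gaussian density and $\Delta=n^{-\xi/d}$ with $2\le\xi\le4$. The conjecture of [10] states that $E\tau$ equals
$$T_n=\frac{\Delta^{1-d/2}}n=n^{\xi/2-\xi/d-1}$$
up to polylogarithmic factors. By theorem 3.1.1 d) this is false for the mean. The substantial question concerns $\tau$ itself, and the next theorem answers it for all parameters of the conjecture.

**3.3.1 Theorem.** *In this model the following hold as $n\to\infty$.*

*i) If $\xi=2$, then $T_n\le\tau=O_P(T_n)$.*

*ii) If $d=2$ and $\xi>2$, then*
$$\frac{n\,\tau}{\log n}\longrightarrow\Big(\frac\xi2-1\Big)\,t_*\quad\text{in probability},$$
*where $t_*=1.5936\ldots$ is the positive root of $1-e^{-t}=t/2$.*

*iii) If $d\ge3$ and $2<\xi<2d/(d-2)$, then $\tau/T_n\to t_*$ in probability, with $t_*$ from (19).*

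*iv) If $d\ge4$ and $\xi\ge2d/(d-2)$, then $P(\tau=\infty)\to1$.*

So the conjectured order is correct in probability if and only if $\xi(d-2)<2d$. In case iv) the cloud disperses before half of the identities are lost.

**3.3.2 Remark.** In case ii) the optimal accuracy is explicit too. The variable $2\pi f(Y_0)$ is uniform on $(0,1)$, and every birth halves a mass. Let $u_m(s)$ be the probability that all leaves of a rate one Yule tree have depth at least $m$ at time $s$. Conditioning on the first split gives $u_0=1$ and, for $m\ge1$, $u_m'=u_{m-1}^2-u_m$ with $u_m(0)=0$. Therefore
$$\varphi_0(t)=\frac{1-e^{-t}}t,\qquad\psi_0(t)=\frac1{2t}\int_0^{2t}\Big(1-\sum_{m\ge1}2^{-m}u_m(s)\Big)ds .$$
Numerically, $\psi_0$ reaches $1/2$ near $t=2.0$, against $1.59$ for iterated matching.

### 3.4 Proving theorem 3.3.1

**Proof:** We have $\varepsilon=n^{1-\xi/2}$.

1) If $\xi=2$, then $\varepsilon=1$ and $T_n=\Delta$. Theorem 3.1.1 c) gives i).

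2) If $d=2$ and $\xi>2$, then $\varepsilon\to0$ and $\lambda=n/((\xi/2-1)\log n)\to\infty$. Since $c_2f(Y_0)$ is uniform on $(0,1)$, equation (19) reads $(1-e^{-t})/t=1/2$. Theorem 3.1.1 a) gives ii).

3) If $d\ge3$ and $\xi>2$, then $\varepsilon\to0$ and $\lambda=1/T_n$. This tends to infinity exactly when $\xi<2d/(d-2)$. Theorem 3.1.1 a) gives iii).

4) In case iv), $\lambda$ tends to $0$ or equals $1$. By theorem 3.1.1 b) it suffices to show that $\lambda_c>1$. We have
$$E\mathcal I_\infty=\int_0^\infty\|\rho_s\|_2^2\,ds=\int_0^\infty\big(4\pi(1+s)\big)^{-d/2}ds=\frac{2\,(4\pi)^{-d/2}}{d-2}.$$
By Jensen's inequality and lemma 1.2.2, for $d\ge4$,
$$E\,e^{-c_d\mathcal I_\infty}\ge e^{-1/(d-2)}\ge e^{-1/2}>\frac12 .$$
Hence $\lambda_c>1$. $\square$
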